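# A short, self-contained proof of the classification of admissible numbers games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donnelly proved that Eriksson's numbers game on a connected graph can terminate from a nonzero nonnegative position if and only if the graph is a Coxeter graph of finite type. In that case all games from a given position have the same finite length and the same outcome. We prove the full theorem, including the list of graphs, from the definitions. The main step is that the amounts fired in any one terminating game from such a position give an explicit expression of the Coxeter form as a sum of squares. The amplitude matrix need not be symmetrizable.

## 1. Introduction

### The theorem

Let $M$ be a real $n\times n$ matrix with $M_{ii}=2$ and $M_{ij}\le 0$ for $i\ne j$, such that $M_{ij}=0$ exactly when $M_{ji}=0$. Its graph $\Gamma$ has nodes $1,\dots,n$. Distinct nodes $i,j$ with $M_{ij}\neq0$ are joined by an edge of *weight* $w_{ij}=M_{ij}M_{ji}$.

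We call $M$ an *E-GCM* if every weight is either at least $4$ or equal to $4\cos^2(\pi/m)$ for an integer $m\ge3$. In particular, every weight is

$$1,\qquad 2,\qquad \tau:=\tfrac{3+\sqrt5}{2}=2.618\ldots,\qquad\text{or at least }3. \tag{1}$$

A *position* is a row vector $\lambda\in\mathbb R^n$. If $\lambda_i>0$, one may *fire* node $i$, which replaces each $\lambda_j$ by $\lambda_j-M_{ij}\lambda_i$. We call $\lambda_i$ the *amount fired*. A *game* is a sequence of firings that is either infinite or ends at a position with no positive entry. The matrix $M$ is *admissible* if some game from some nonzero position $\lambda\ge0$ is finite.

Call a path *plain* if all its edges have weight $1$. Define two families of weighted trees:

- $T(p,q,r)$ consists of three plain paths, with $p$, $q$ and $r$ nodes, glued at a common end node.
- $P(p,q;w)$ consists of two disjoint plain paths, with $p$ and $q$ nodes, joined end to end by an edge of weight $w\ge2$.

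The *connected E-Coxeter graphs* are

$$
\begin{aligned}
&A_n=T(1,1,n)\ \ (n\ge1), && D_n=T(2,2,n-2)\ \ (n\ge4), && E_n=T(2,3,n-3)\ \ (n=6,7,8),\\
&B_n=P(1,n-1;2)\ \ (n\ge3), && F_4=P(2,2;2), && H_n=P(1,n-1;\tau)\ \ (n=3,4),
\end{aligned}
$$

and $I_2(m)=P(1,1;4\cos^2(\pi/m))$ for $4\le m<\infty$.

Finally, the *Coxeter form* of $\Gamma$ is

$$Q(x)=2\sum_i x_i^2-2\sum_{\text{edges }ij}\sqrt{w_{ij}}\;x_ix_j ,$$

where each edge is counted once.

**Theorem.** *For an E-GCM $M$ with connected graph $\Gamma$, the following are equivalent.*

*(a) $M$ is admissible.*

*(b) $Q$ is positive definite.*

*(c) $\Gamma$ is a connected E-Coxeter graph.*

*(d) From any given position, all games are finite, have the same length, and end at the same position.*

The equivalence of (a), (c) and (d) is Theorem 6.1 of Donnelly [2]. The implication (d)⇒(a) is trivial. We prove (a)⇒(b) in §2, (b)⇔(c) in §3, and (b)⇒(d) in §4.

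### Previous proofs

The game is due to Mozes [11] for integer matrices, and to Eriksson [6, 7] in the present generality. Eriksson proved *strong convergence*: if one game from a position is finite, then all games from it have the same length and outcome. He also proved that (c) holds if and only if *every* nonzero nonnegative position has a finite game. Donnelly's theorem shows that one such position suffices. I know of two proofs.

1. Donnelly's proof [2] is an induction on $n$. It uses Eriksson's strong convergence, comparison, reduced word and Tits cone theorems, the theory of asymmetric root systems [3], and the classification of finite Coxeter groups. Three families of cycles must be treated by constructing infinite games, and one of these families occupies a separate paper [4].

2. The proof of Donnelly and Eriksson [5, Theorem 4.1] avoids the classification of finite Coxeter groups. It builds on Eriksson's convergence theory, and it uses Perron–Frobenius theory and a list of inadmissible graphs.

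### What is new

The contribution is the proof, chiefly the argument of §2. It passes from a single finite game to the positivity of $Q$ by one identity, with no induction and no cases. Nonsymmetrizable cycles are the hardest case in [2], and here they need no separate treatment. After §2, the game only has to be analysed in Euclidean space, where (d) has a short direct proof.

The resulting proof uses no Coxeter group theory, root systems, eigenvalues, comparison theorem or table of inadmissible graphs, and it constructs no infinite game. None of the cited results is assumed.

Several of the ideas are classical.

- Vectors $c\geq 0$ with $cM\ge0$ are central to Vinberg's theory of Cartan matrices [14]. They are the subadditive functions of [9].
- The vector of total amounts fired is called the score vector in [8].
- Identity (2) below is well known for symmetric matrices. In general it is a sum-of-squares form of the fact that replacing the entries $a_{ij}$ of a nonnegative matrix by $\sqrt{a_{ij}a_{ji}}$ cannot increase its spectral radius; see Schwenk [13].
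- Section 3 is Coxeter's classification [1], proved by a condensed form of the usual argument (compare [10, §11.4]).
- In §4, the termination argument is the one Motzkin and Schoenberg [12] used for linear inequalities, and the last two steps are Eriksson's polygon argument [7].

## 2. One finite game makes $Q$ positive: (a)⇒(b)

Let $c$ be any row vector with positive entries, and put $b=cM$. Then

$$
Q(x)=\sum_j\frac{b_j}{c_j}\,x_j^2+\sum_{\text{edges }ij}\left(\sqrt{|M_{ij}|\frac{c_i}{c_j}}\;x_j-\sqrt{|M_{ji}|\frac{c_j}{c_i}}\;x_i\right)^{2}. \tag{2}
$$

Indeed, on the right side the coefficient of $x_ix_j$ for an edge $ij$ is $-2\sqrt{w_{ij}}$. The coefficient of $x_j^2$ is $\bigl(b_j+\sum_{i\ne j}c_i|M_{ij}|\bigr)/c_j=2$.

Now suppose that a game leads from a nonzero $\lambda\ge0$ to $\mu\le0$. Let $c_i\ge0$ be the total amount fired at node $i$. Each firing subtracts from the position the amount fired times the corresponding row of $M$. Hence

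$$b:=cM=\lambda-\mu$$

is nonnegative and nonzero.

Every $c_j$ is positive. For if $c_j=0$, then $0\le b_j=-\sum_{i\ne j}c_i|M_{ij}|$, so $c$ vanishes at all neighbours of $j$. Connectedness would then give $c=0$, contradicting $b\ne0$.

So (2) applies, and all its terms are nonnegative. Suppose $Q(x)=0$. The first sum shows that $x_j=0$ at a node with $b_j>0$. The second shows that if $x$ vanishes at one end of an edge, then it vanishes at the other. By connectedness, $x=0$. ∎

## 3. The list of graphs: (b)⇔(c)

**The shape of $\Gamma$.** Assume that $Q$ is positive definite. All weights are at least $1$, so the indicator vector $x$ of a cycle with $k$ nodes would have $Q(x)\le2k-2k=0$. Hence $\Gamma$ is a tree.

Let $U$ be a subtree with $k$ nodes. Say that an edge *leaves* $U$ if exactly one of its ends is in $U$. The outer ends of these edges are distinct. Put $x=1$ on $U$, put $x=\frac12\sqrt{w_e}$ at the outer end of each edge $e$ leaving $U$, and put $x=0$ elsewhere. Then

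$$0<Q(x)\le 2k-2(k-1)+\sum_{e\text{ leaves }U}\Bigl(\frac{w_e}{2}-w_e\Bigr),$$

that is,

$$\sum_{e\text{ leaves }U}w_e<4. \tag{3}$$

Taking $U$ to be a single node shows that all weights are less than $4$ and all degrees are at most $3$.

Call the nodes of degree $3$ and the edges of weight at least $2$ *special*. Suppose there are two special objects, and let $U$ be a shortest path that shares a node with each.

- If $U$ has two distinct ends, then edges of total weight at least $2$ leave it at each end.
- If $U$ is a single node, then it lies on two special edges, or on one special edge and two other edges.

Both cases contradict (3), so there is at most one special object. By (1), every non-special edge has weight $1$. Therefore $\Gamma$ is either $T(p,q,r)$ with $1\le p\le q\le r$, or $P(p,q;w)$ with $1\le p\le q$.

All the graphs in (c) have one of these shapes too. It remains to decide exactly when such a graph has a positive definite form.

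**Completing squares.** Let $Q_p$ be the form of the plain path with nodes $1,\dots,p$. Apply (2) to the symmetric matrix of this path with $c=(1,2,\dots,p)$. Then $b=(0,\dots,0,p+1)$, so

$$
Q_p=\Bigl(1+\frac1p\Bigr)x_p^2+\sum_{k<p}\ell_k^2,\qquad \ell_k=\sqrt{\tfrac{k}{k+1}}\,x_{k+1}-\sqrt{\tfrac{k+1}{k}}\,x_k .
$$

The change of variables from $x_1,\dots,x_p$ to $\ell_1,\dots,\ell_{p-1},x_p$ is triangular and invertible. We make this change on each of the plain paths that form $\Gamma$, with $x_p$ at the attached end.

**The graphs $T(p,q,r)$.** Let $z$ be the variable at the common node. Then

$$Q=Q_p+Q_q+Q_r-4z^2=\Bigl(\frac1p+\frac1q+\frac1r-1\Bigr)z^2+\sum\ell^2 .$$

This is positive definite exactly when $\frac1p+\frac1q+\frac1r>1$. The solutions are $(1,q,r)$, $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. They give $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$.

**The graphs $P(p,q;w)$.** Let $y,z$ be the variables at the ends of the special edge. Then

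$$Q=\Bigl(1+\frac1p\Bigr)y^2+\Bigl(1+\frac1q\Bigr)z^2-2\sqrt w\,yz+\sum\ell^2 .$$

This is positive definite exactly when $w<(1+\frac1p)(1+\frac1q)$. By (1), the solutions with $w\ge2$ are as follows.

- If $p=q=1$, the condition is $w<4$. This gives $I_2(m)$.
- If $p=1<q$, the condition is $w<2+\frac2q$, and the right side is at most $3$. So either $w=2$ with $q$ arbitrary, or $w=\tau$ with $q\in\{2,3\}$. These give $B_n$, $H_3$ and $H_4$.
- If $p\ge2$, the right side is at most $\frac32\cdot\frac43=2$ unless $p=q=2$, when it is $\frac94$. So $p=q=w=2$, which gives $F_4$. ∎

## 4. Convergence: (b)⇒(d)

Assume that $Q$ is positive definite. By §3, $\Gamma$ is a tree and all weights are less than $4$.

**Step 1: firing is a Euclidean reflection.** Since $Q$ is positive definite, Euclidean $n$-space has a basis $e_1,\dots,e_n$ with

$$(e_i,e_i)=2,\qquad (e_i,e_j)=-\sqrt{M_{ij}M_{ji}}\quad(i\neq j).$$

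Since $\Gamma$ is a tree, we can choose numbers $d_i>0$ with $d_j/d_i=\sqrt{M_{ji}/M_{ij}}$ on every edge. Then $d_jM_{ij}=d_i\,(e_i,e_j)$ for all $i,j$.

Identify a position $\lambda$ with the unique vector $v$ such that $(v,e_j)=d_j\lambda_j$ for all $j$. Node $i$ can be fired exactly when $(v,e_i)>0$. Moreover,

$$d_j(\lambda_j-M_{ij}\lambda_i)=(v,e_j)-(v,e_i)(e_i,e_j).$$

So firing $i$ applies the orthogonal reflection $s_iv=v-(v,e_i)e_i$.

**Step 2: every game is finite.** Suppose that $v_0,v_1,\dots$ are the positions of an infinite game. Their coordinates in the basis $(e_i)$ never increase. These coordinates are also bounded, because $|v_t|=|v_0|$. So $v_t$ converges to some vector $u$.

If node $i$ is fired infinitely often, then $v_{t+1}=s_iv_t$ for infinitely many $t$, and hence $s_iu=u$. From some time on, only such nodes are fired. From then on $|v_t-u|$ is constant, and therefore zero. This is impossible, since every firing changes the position.

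**Step 3: two legal moves can be reconciled.** Suppose that distinct nodes $i$ and $j$ can both be fired at $v$. Write $(e_i,e_j)=-2\cos\theta$, where $\theta=\pi/m$ for an integer $m\ge2$. (Here $m=2$ if the nodes are not adjacent.) We claim that *the alternating sequences $i,j,i,\dots$ and $j,i,j,\dots$ of length $m$ are both legal from $v$, and lead to the same position.*

The reflections $s_i$ and $s_j$ preserve the plane spanned by $e_i,e_j$ and fix its orthogonal complement. Choose orthonormal coordinates in this plane so that

$$e_i=\sqrt2\,(0,1),\qquad e_j=\sqrt2\,(\sin\theta,-\cos\theta).$$

Consider a vector whose projection to the plane is nonzero and has polar angle $\psi$. Node $i$ can be fired when $\sin\psi>0$, and firing it changes the angle to $-\psi$. Node $j$ can be fired when $\sin(\theta-\psi)>0$, and firing it changes the angle to $2\theta-\psi$.

The projection of $v$ therefore has an angle $\varphi$ with $0<\varphi<\theta$. The sequence $i,j,i,\dots$ passes through the angles

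$$\varphi,\quad-\varphi,\quad2\theta+\varphi,\quad-2\theta-\varphi,\quad4\theta+\varphi,\ \dots$$

After $k$ moves, the next move is legal exactly when $\sin(k\theta+\varphi)>0$. This holds for $0\le k<m$. By symmetry, the other sequence is legal too.

Finally, $s_js_i$ is a rotation through $2\pi/m$, so $(s_js_i)^m=1$. As $s_i^2=s_j^2=1$, the two alternating products of length $m$ are equal. This proves the claim.

**Step 4: all games agree.** Define the *result* of a game to be the pair (length, final position). We show by induction on $L$ that if some game from $v$ has length $L$, then all games from $v$ have the same result. This is clear for $L=0$.

Let a game $G$ of length $L\geq1$ begin with $i$. By the induction hypothesis applied to $s_iv$, all games from $v$ that begin with $i$ have the same result as $G$.

Let $j\ne i$ be another legal first move. Extend the sequence $i,j,i,\dots$ of Step 3 to a game. This game has the same result as $G$. Replacing its first $m$ moves by $j,i,j,\dots$ gives a game with that result which begins with $j$. Thus $s_jv$ has a game of length $L-1$. By the induction hypothesis applied to $s_jv$, all games from $v$ that begin with $j$ have the same result as $G$.

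This proves (d) and completes the proof of the Theorem. ∎

## 5. A remark on the hypotheses

Section 2 makes no use of the restriction on the weights. The exclusion of cycles in §3 uses only $w_{ij}\ge1$. Steps 1 and 2 of §4 use only that $\Gamma$ is a tree and $Q$ is positive definite. So the same proof gives the following extension.

*If $\Gamma$ is connected and its weights are arbitrary real numbers $\ge1$, then $M$ is admissible if and only if $Q$ is positive definite, if and only if every game from every position is finite.*

The bound $1$ cannot be lowered. For $0<w<1$, take a triangle with $M_{i,i+1}=-2$ and $M_{i+1,i}=-w/2$, with indices modulo $3$. Then $Q(x)\ge2(1-\sqrt w)\sum_i x_i^2$, so $Q$ is positive definite. But every row of $M$ has negative sum, so every firing increases $\sum_j\lambda_j$. Hence no game from a nonzero position $\lambda\ge0$ is finite.
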